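# Non-classical 4-dimensional Minkowski planes and their groups of automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct non-classical locally compact connected Minkowski planes of dimension 4. Every 4-dimensional translation plane whose spread satisfies a Lipschitz condition extends to exactly one such plane. We show that 7 is the largest dimension of the automorphism group of a non-classical 4-dimensional Minkowski plane, and we determine all planes that attain it.

## 1 Introduction

Minkowski planes generalise the geometry of plane sections of a ruled quadric. A locally compact connected Minkowski plane of finite dimension has dimension 2 or 4, cf. [17]. The classical models live over $\mathbb R$ and $\mathbb C$. Following Salzmann's programme for projective planes [13], one sorts these geometries by their *group dimension*, the dimension of the automorphism group.

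In dimension 2, the flat case, examples abound. Schenkel [14] determined the planes of group dimension at least 4. Creutz, Ho and Steinke extended her result to toroidal circle planes [7] and listed the possible actions of 3-dimensional groups [8]. If such a group fixes exactly one point, then the derived plane at that point is Desarguesian. This one affine plane extends to many Minkowski planes, for instance those of Artzy and Groh [1] and of Ho [11].

In dimension 4 the programme has produced restrictions but, as far as we know, no examples. Buchanan's theorem that closed ovals in the complex projective plane are conics [5] rules out the usual constructions. Steinke [15, 16] showed that a non-classical plane has group dimension at most 7, and that equality forces one derived plane to be a translation plane. This leaves two questions.

(A) Is there a non-classical 4-dimensional Minkowski plane?

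(B) If so, what is the largest possible group dimension, and which planes attain it?

We answer both. The situation is opposite to the flat one: many translation planes occur as derived planes, and each determines the Minkowski plane completely.

A *spread function* is a map $H:\mathbb C\to\mathbb C$ such that
$$H(0)=0,\qquad |H(m)-H(m')|<|m-m'|\ \ (m\ne m'),\qquad \lim_{m\to\infty}\big(|m|-|H(m)|\big)=\infty. \tag{1}$$
Put $A_mz=mz+H(m)\bar z$. The verticals of $\mathbb C^2$ and the graphs of the maps $z\mapsto A_mz+c$ form a translation plane $\mathbb A(H)$. Every 4-dimensional translation plane with two distinguished parallel pencils has this form.

Let $\hat{\mathbb C}=\mathbb C\cup\{\infty\}$ and $p_\infty=(\infty,\infty)$. A 4-dimensional Minkowski plane on $\hat{\mathbb C}\times\hat{\mathbb C}$, with the verticals and horizontals as parallel classes, *extends* $\mathbb A(H)$ if its derived plane at $p_\infty$ is $\mathbb A(H)$.

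**Theorem 1.1.** *Let $H$ be a spread function.*

1. *At most one 4-dimensional Minkowski plane extends $\mathbb A(H)$. We denote it by $\mathbb M(H)$.*
2. *The plane $\mathbb M(H)$ exists whenever $H$ has a Lipschitz constant $k<1$.*
3. *The plane $\mathbb M(H)$ is classical if and only if $H$ is $\mathbb R$-linear.*

Thus there are non-classical planes depending on an arbitrary function. Our second theorem shows that Steinke's bound is sharp and completes the classification from that bound upwards.

**Theorem 1.2.** *Let $\mathbb M$ be a 4-dimensional Minkowski plane of group dimension at least 7. Then exactly one of the following occurs.*

1. *$\mathbb M$ is classical.*
2. *$\mathbb M\cong\mathbb M(H)$ with $H(m)=k\,|m|^{1+i\tau}(m/|m|)^n$, where*
$$n\in\{0,2,3,4,\dots\},\qquad 0<k<1,\qquad \tau\ge0,\qquad k^2\tau^2\le(1-k^2)(1-k^2n^2).$$
3. *$\mathbb M\cong\mathbb M(H)$, where the maps $A_m$ with $m\neq0$ are the maps $e^{i\varphi}\exp(\sigma B)$ with $\sigma,\varphi\in\mathbb R$, and*
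$$Bz=(1+i\tau)z+\nu\bar z,\qquad 0<\nu\le1,\qquad \tau\ge0,\qquad(\nu,\tau)\ne(1,0).$$

*All planes in Cases 2 and 3 exist and have group dimension 7. Different parameters give non-isomorphic planes.*

**Remark 1.3.** The simplest example has $H(m)=k|m|$ with $0<k<1$. Its circles are the closures of the translates of the surfaces $w=mz+k|m|\bar z$, for $m\ne0$, and of
$$z=e^{i\theta}\big(a\,r^{1-k}+ib\,r^{1+k}\big),\qquad w=-e^{-i\theta}\big((1-k)a\,r^{-1-k}+i(1+k)b\,r^{-1+k}\big).$$
Here $r>0$ and $\theta\in\mathbb R$ vary, and $(a,b)\in\mathbb R^2\setminus\{0\}$ is fixed. Besides the translations, the plane admits the maps $(z,w)\mapsto(se^{i\theta}z,s'e^{-i\theta}w)$ with $s,s'>0$.

Our circles solve the nonlinear Beltrami equation $f_{\bar z}=H(f_z)$, which the classical hodograph transformation makes linear. The description of spreads by contractions appears in Gluck and Warner [9]. The idea that solutions of an elliptic equation intersect like algebraic curves is Gromov's [10], and McKay [12] applied it to projective planes. Our equation is in general singular at infinity and may degenerate, so we argue directly. The translation planes in Theorem 1.2 belong to Betten's classification, cf. [4] and [13, Section 73]. We derive them again in the form we need.

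Section 2 collects the background. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

## 2 Preliminaries

### 2.1 Minkowski planes, derived planes and automorphisms

A *Minkowski plane* consists of points, circles and two partitions of the point set into *parallel classes*. Two classes of different kinds meet in exactly one point, and so do a circle and a class. Some circle has at least three points, and the following axioms hold.

*Joining.* Three pairwise non-parallel points lie on exactly one circle.

*Touching.* Given a circle $C$ and non-parallel points $p\in C$ and $q\notin C$, exactly one circle through $p$ and $q$ meets $C$ only in $p$.

The *derived plane* at $p$ is the affine plane of the points not parallel to $p$. Its lines come from the circles through $p$ and the parallel classes not through $p$.

The plane is *topological* if points and circles carry Hausdorff topologies for which the geometric operations are continuous on their domains. These operations are joining, touching, intersecting a parallel class with another class or a circle, and intersecting two distinct circles that meet. The last operation takes values in unordered pairs of points.

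The plane is *4-dimensional* if moreover its point space is locally compact, connected and of dimension 4. The point space is then $\hat{\mathbb C}\times\hat{\mathbb C}$, and the circles are graphs of homeomorphisms of $\hat{\mathbb C}$, cf. [17]. We identify a circle with its homeomorphism $f$ and call $f^{-1}(\infty)$ its *pole*. Points of $\mathbb C^2$ are *finite*, and circles through $p_\infty$ are called *lines*.

Automorphisms are understood to be continuous. They form a Lie group.

**Theorem 2.1** (Steinke [15, 16]). *A non-classical 4-dimensional Minkowski plane has group dimension at most 7. If equality holds, then the identity component of its automorphism group fixes a point, and the derived plane at this point is a translation plane.*

This theorem is used only at the end of Section 4. The uniqueness and existence of our planes do not depend on it.

### 2.2 Translation planes

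A 4-dimensional translation plane is given by a compact spread of $\mathbb R^4$, cf. [13, Section 64]. Choose two components as the axes $X=\mathbb C\times\{0\}$ and $Y=\{0\}\times\mathbb C$. The components other than $Y$ are the graphs of a set $\mathcal A\approx\mathbb R^2$ of real linear maps, the *spread set*.

The determinant $\det(A-A')$ has constant sign on pairs of distinct elements of $\mathcal A$. After conjugating $w$ if necessary, this sign is positive. The map $z\mapsto mz+m'\bar z$ has determinant $|m|^2-|m'|^2$. So the complex-linear part $m$ is an injective proper function on $\mathcal A$, and hence maps $\mathcal A$ onto $\mathbb C$. This gives $\mathcal A=\{A_m\}$ with $H$ as in (1). The last condition in (1) says that $A_m^{-1}\to0$.

Conversely, (1) makes $m\mapsto A_mz$ injective and proper, hence bijective, for each $z\neq0$. So (1) defines a compact spread.

The plane $\mathbb A(H)$ is Desarguesian exactly when $H$ is $\mathbb R$-linear. Otherwise its kernel is $\mathbb R$, so isomorphisms between such planes are affine maps of $\mathbb R^4$.

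Two spread functions are *equivalent* if a linear map preserving $\{X,Y\}$ carries one spread to the other. An example is the *interchange* $(z,w)\mapsto(w,z)$, which replaces each $A_m\neq0$ by its inverse.

### 2.3 Some results on maps of the plane

Write $\mathbb C^*=\mathbb C\setminus\{0\}$. We use standard facts on quasiconformal maps from [2]: they have power growth, they preserve $W^{1,2}_{\rm loc}$ and obey the chain rule, and they yield the Stoïlow factorisation. We also need the following result.

**Theorem 2.2** ([2, Section 6.2, Corollary 6.2.4], cf. [3]). *Let $\mu_1,\mu_2$ be measurable functions on $\mathbb C$ with $|\mu_1|+|\mu_2|\le k<1$. Given $t_0\ne t_1$ and $z_0\ne z_1$, there is exactly one homeomorphism $u\in W^{1,2}_{\rm loc}$ of $\mathbb C$ with $u(t_0)=z_0$, $u(t_1)=z_1$ and $u_{\bar t}=\mu_1u_t+\mu_2\overline{u_t}$ almost everywhere.*

**Lemma 2.3.** *Let $F$ be a continuous map from a neighbourhood of $z_0\in\mathbb C$ to $\hat{\mathbb C}$. Suppose that away from $z_0$ it is finite and $C^1$ with positive Jacobian. Then $F$ is a branched covering near $z_0$, of some local degree $d\ge1$. The winding number of $F_z$ around $z_0$ is $d-1$ if $F(z_0)$ is finite, and $-d-1$ otherwise.*

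*Proof.* The fibre through $z_0$ is countable, so it misses the boundary of some small disc about $z_0$. On that disc $F$ is proper over a neighbourhood of $F(z_0)$, and it is a finite covering over the punctured neighbourhood. This gives the first claim.

The preimage of a small round circle about $F(z_0)$ is a $C^1$ Jordan curve around $z_0$. Its tangent vector $\xi$ turns once. The image vector $F_z\xi+F_{\bar z}\bar\xi$ turns $d$ times if $F(z_0)$ is finite, and $-d$ times otherwise. Since $|F_{\bar z}|<|F_z|$, it turns as often as $F_z\xi$. ∎

Finally, suppose that homeomorphisms of $\hat{\mathbb C}$ converge to a homeomorphism, locally uniformly outside a finite set. By the Jordan curve theorem they converge uniformly, and so do their inverses.

## 3 Proof of Theorem 1.1

Uniqueness is proved in Lemmas 3.1 and 3.2. Lemmas 3.3 to 3.5 build a Minkowski plane from a suitable vector space of curves. Lemma 3.6 provides such a space under the Lipschitz condition.

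The first lemma is a version of the theorem of Buchanan, Hähl and Löwen that closed ovals are topological [6].

**Lemma 3.1.** *Let $\mathbb M$ extend $\mathbb A(H)$, and let $g$ be a circle with finite pole $b$. Then $g$ is $C^1$ on $\mathbb C\setminus\{b\}$. Its tangent plane at a finite point $x$ is the unique line touching $g$ at $x$.*

*Proof.* Let $x_j=(z_j,w_j)$ and $x_j'\neq x_j$ be points of $g$ tending to $x=(z_0,w_0)$. Let $L_j$ be the line joining them, and let $A_{m_j}$ be its linear part.

Suppose that $m_j\to0$ along a subsequence. Fix $R>\max(|b|,|z_0|)$. On the closed disc $\{|z|\ge R\}\subset\hat{\mathbb C}$ the map $g$ is bounded and stays away from $w_0$. For large $j$, the map
$$z\mapsto z_j+A_{m_j}^{-1}(g(z)-w_j)$$
therefore sends this disc into itself. A fixed point gives a third common point of $L_j$ and $g$, which is impossible. By the interchange, $m_j\to\infty$ is impossible too.

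If $m_j\to m\in\mathbb C^*$ along a subsequence, then $L_j$ tends to a line $L$ through $x$. Continuity of intersection gives $L\cap g=\{x\}$, and the Axiom of Touching determines $L$. So the whole sequence $m_j$ converges, to a limit depending only on $x$. Hence $g$ is strictly differentiable at every point of $\mathbb C\setminus\{b\}$, with the stated derivative, and so it is $C^1$. ∎

**Lemma 3.2.** *At most one Minkowski plane extends $\mathbb A(H)$.*

*Proof.* Let $\mathbb M$ and $\mathbb M'$ be two extensions, and let $g$ be a circle of $\mathbb M'$ that is not a line. It suffices to show that $g$ is a circle of $\mathbb M$.

1) No circle $f$ of $\mathbb M$ meets $g$ transversally in three finite points. Otherwise translate $g$ slightly, so that the three intersections persist and the poles of $f$ and $g$ differ. Then $D=f-g$ is a continuous self-map of $\hat{\mathbb C}$. It has two poles of local degree 1, so its degree is 2. By Lemma 3.1 and (1), its Jacobian is non-negative. But a regular value near $0$, different from $D(\infty)$, has at least three preimages. This is a contradiction.

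2) For distinct finite points $x,y$ of $g$, let $K(x,y)$ be the circle of $\mathbb M$ through $y$ that touches the tangent line of $g$ at $x$. It depends continuously on $(x,y)$.

Distinct tangent planes at a point are transversal. By part 1), the circle of $\mathbb M$ joining three finite points of $g$ is therefore tangent to $g$ at one of them. So the space of such triples is covered by the closed set $\{x_3\in K(x_1,x_2)\}$ and its images under permutations. One of these sets has interior points. Thus some circle $f$ of $\mathbb M$ contains a non-empty open subset $O$ of the finite part of $g$.

3) Suppose that a finite point $x$ of $g$ is not on $f$. Fix $y\in O$. For $y'\in O\setminus\{y\}$, let $J$ be the circle of $\mathbb M$ through $x,y,y'$. If $J$ were tangent to $g$ at $y$ or $y'$, it would equal $K(y,y')=f$ or $K(y',y)=f$. So $J=K(x,y)$.

It follows that $K(x,y)$ contains $O$ and hence equals $f$, a contradiction. Therefore $g=f$. ∎

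We turn to existence. Put $A(t)=A_{t^{-2}}$ for $t\in\mathbb C^*$. A *linear system* for $H$ is a 2-dimensional real vector space $V$ of odd maps $\gamma=(u,v):\mathbb C^*\to\mathbb C^2$ in which every $\gamma\ne0$ has two properties.

* (L1) The maps $u$ and $v$ are homeomorphisms of $\mathbb C^*$, with $u(t)\to0$ and $v(t)\to\infty$ as $t\to0$.
* (L2) The map $f_\gamma=v\circ u^{-1}$ is $C^1$, and $Df_\gamma(u(t))=A(t)$.

The variable $t$ runs through the connected double cover of the spread with $X$ and $Y$ removed. So the notion is invariant under the interchange, up to reparametrisation.

The map $f_\gamma$ extends to an odd, orientation-preserving homeomorphism of $\hat{\mathbb C}$ that exchanges $0$ and $\infty$. By Lemma 2.3, $(f_\gamma)_z$ has winding number $-2$ around $0$. Since $(f_\gamma)_z(u(t))=t^{-2}$, the map $u$ preserves orientation.

As homeomorphisms of $\hat{\mathbb C}$, the maps $u$, $v$ and $f_\gamma$ depend continuously on $\gamma\neq0$. For real $r\neq0$ we have $f_{r\gamma}(z)=rf_\gamma(z/r)$.

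Fix a linear system $V$. In Lemmas 3.3 to 3.5 the *circles* are the lines $z\mapsto A_mz+c$ with $m\ne0$, and the *hyperbolas*
$$z\mapsto f_\gamma(z-b)+c,\qquad\gamma\in V\setminus\{0\},\quad b,c\in\mathbb C.$$
A hyperbola determines $b$, $c$ and $\pm\gamma$.

We define the *direction* of a circle at one of its points. At a finite point it is the derivative. At $p_\infty$ it is $m$. At $(b,\infty)$ and $(\infty,c)$ it is $\pm\gamma$.

**Lemma 3.3.** *Two distinct circles $f,g$ have at most two common points. A common point is the only one if and only if $f$ and $g$ have the same direction there. Each common point has non-zero intersection index, and so persists under small uniform perturbations.*

*Proof.* *Case 1: two lines.* They share $p_\infty$. They share one further, transversal, point exactly when their linear parts differ. The total intersection number is 2, so the index at $p_\infty$ is 2 or 1.

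*Case 2: different poles.* The common points correspond to the zeros of $D=f-g:\hat{\mathbb C}\to\hat{\mathbb C}$. On $\mathbb C$, away from the poles, the Jacobian of $D$ is positive except at the *critical points*, where $Df=Dg$.

If one circle is a line with linear part $A_m$, there are two critical points, given by $t^{-2}=m$. For hyperbolas with data $(\gamma,b,c)$ and $(\gamma',b',c')$, the critical points are the points $b+u(t)$ with
$$(u-u')(t)=b'-b\qquad\text{or}\qquad(u+u')(t)=b'-b. \tag{2}$$
Since $V$ is a vector space, there are two of them if $\gamma\ne\pm\gamma'$, and one otherwise.

By Lemma 2.3, $D$ is a branched covering. Its two poles are simple, so it has degree 2 and exactly two branch points. If one circle is a line, these must be the two critical points. If $\gamma=\pm\gamma'$, they must be the critical point and $\infty$.

Let $\gamma\ne\pm\gamma'$. We show that each critical point $z_0$ is a branch point, so that $\infty$ is not. After changing the sign of $\gamma'$ if necessary, $z_0=b+u(t_0)=b'+u'(t_0)$. Put $s=u^{-1}(z-b)$ and $s'=u'^{-1}(z-b')$. Then
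$$D_z=s^{-2}-s'^{-2}=\frac{(s'-s)(s'+s)}{(ss')^2}$$
has the same winding number around $z_0$ as $s'-s$. The homeomorphism $u'$ of $\mathbb C$ is isotopic to the identity. So this is also the winding number of
$$u'(s')-u'(s)=(u-u')(s)-(u-u')(t_0).$$
That number is 1, because $u-u'$ is an orientation-preserving homeomorphism. By Lemma 2.3, $z_0$ is a branch point.

Thus a zero of $D$ is a branch point exactly when the directions agree there. All claims follow.

*Case 3: hyperbolas with $b=b'$ and $c\ne c'$.* The interchange reduces this to Case 2.

*Case 4: hyperbolas with $b=b'$ and $c=c'$.* Here $\gamma\ne\pm\gamma'$. The circles share $(b,\infty)$ and $(\infty,c)$, with different directions. By (2) there is no critical point.

A finite zero $b+z$ of $D$ would give a second zero $b-z$. Both would persist when $b'$ is moved slightly. Together with $(\infty,c)$ this contradicts Case 2. So there is no further common point.

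Lemma 2.3, applied to $D$ in the coordinate $1/z$, shows that the index at $(\infty,c)$ is positive. The interchange gives the same at $(b,\infty)$. ∎

The *cross* at $(b,c)\in\hat{\mathbb C}^2$ is the union of the two parallel classes through this point. A sequence of circles $f_j$ *degenerates* to $(b,c)$ if all limit points of its graphs lie in that cross. Equivalently, $f_j\to c$ locally uniformly on $\hat{\mathbb C}\setminus\{b\}$.

**Lemma 3.4.** *Every sequence of circles has a subsequence that converges uniformly to a circle or degenerates.*

*Proof.* If the circles eventually leave each compact subset of $\mathbb C^2$, they degenerate to $p_\infty$. Otherwise, after passing to a subsequence and applying convergent translations, they all contain $(0,0)$.

For lines, let $m_j\to m\in\hat{\mathbb C}$. They converge to a line if $m\in\mathbb C^*$, and they degenerate otherwise.

For hyperbolas, fix a norm on $V$ and write
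$$f_j(z)=c_j+r_jf_{\gamma_j}\Big(\frac{z-b_j}{r_j}\Big),\qquad(b_j,c_j)=-r_j\gamma_j(t_j),\qquad\|\gamma_j\|=1,\quad r_j>0.$$
We may assume that $\gamma_j\to\gamma$, $r_j\to r\in[0,\infty]$, $t_j\to t\in\hat{\mathbb C}$ and $b_j\to b\in\hat{\mathbb C}$. By the interchange we may assume $t\ne0$. Then $u_j(t_j)$ stays away from $0$, and $v_j(t_j)$ converges in $\mathbb C$.

If $r=\infty$, then $Df_j(z)=Df_{\gamma_j}(z/r_j+u_j(t_j))$ tends to $A(t)$ locally uniformly on $\mathbb C$, where $A(\infty)=0$. So $f_j$ converges to a line or degenerates to $(\infty,0)$.

If $r<\infty$, then $c_j\to c\in\mathbb C$. For $r>0$ and $b\neq\infty$ the limit is a hyperbola. In the remaining cases $(z-b_j)/r_j\to\infty$ locally uniformly on $\hat{\mathbb C}\setminus\{b\}$, so $f_j$ degenerates to $(b,c)$. ∎

**Lemma 3.5.** *With the topology of uniform convergence, the circles form a 4-dimensional Minkowski plane extending $\mathbb A(H)$.*

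*Proof.* 1) *Joining.* Fix distinct $z_1,z_2,z_3\in\hat{\mathbb C}$. Evaluation at these points maps circles into the connected 6-manifold $N$ of triples of distinct points of $\hat{\mathbb C}$. It is injective by Lemma 3.3.

A cross does not contain three pairwise non-parallel points. By Lemma 3.4, the image of all circles is therefore closed, and so is the image $N_0$ of the lines. The set $N_0$ has dimension 4, so $N\setminus N_0$ is connected.

The hyperbolas are parametrised by the 6-manifold $\big((V\setminus\{0\})/\pm1\big)\times\mathbb C^2$. By invariance of domain their image is open. It is also closed in $N\setminus N_0$, so it equals $N\setminus N_0$. This proves the Axiom of Joining. Lemma 3.4 and uniqueness show that joining is continuous.

2) *Intersection.* Limits of common points are common points, and common points persist by Lemma 3.3. So the intersection of circles is continuous. The operations involving parallel classes are clearly continuous.

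3) *A limit argument.* Let $g_j\to g$ be circles, and let $p_j\in g_j$ tend to $p$. Let $q_j\to q$, where $q\notin g$ is not parallel to $p$. Let $f_j$ be circles through $p_j$ and $q_j$ such that $f_j\cap g_j\to\{p\}$. We claim that a subsequence of $f_j$ converges to a circle through $q$ that touches $g$ at $p$.

Suppose that a subsequence degenerates to $(b,c)$. By the interchange we may assume that $b$ is the first coordinate of $p$ and that $c$ is the second coordinate of $q$. Then $g^{-1}(c)\ne b$. On a small disc about $g^{-1}(c)$ we have $f_j\to c$, while $g_j$ tends to a homeomorphism onto a neighbourhood of $c$. So $f_j$ meets $g_j$ over this disc for large $j$, contrary to our assumption.

Hence a subsequence converges to a circle through $p$ and $q$. A second common point with $g$ would persist, so there is none.

4) *Touching.* For existence, apply part 3) with $g_j=g$ to the circles joining $p$, $q$ and points of $g\setminus\{p\}$ tending to $p$.

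Two circles touching $g$ at $p$ have the same direction at $p$. If both contain $q$, they coincide by Lemma 3.3. Continuity of touching now follows from part 3). ∎

**Lemma 3.6.** *If $H$ has a Lipschitz constant $k<1$, then $H$ has a linear system.*

*Proof.* Put $m(t)=t^{-2}$ and $h(t)=H(t^{-2})$. We seek solutions of $dv=m\,du+h\,d\bar u$.

1) The integrability condition is $dm\wedge du+dh\wedge d\bar u=0$. With $\alpha=h_t/m_t$ and $\beta=h_{\bar t}/m_t$, it reads
$$u_{\bar t}-\beta\,\overline{u_{\bar t}}=-\alpha\,\overline{u_t}. \tag{3}$$
The functions $\alpha,\beta$ are even, and $|\alpha|+|\beta|\le k$ almost everywhere. Solving for $u_{\bar t}$ gives the equation of Theorem 2.2, with
$$\mu_1=-\frac{\beta\bar\alpha}{1-|\beta|^2},\qquad\mu_2=-\frac{\alpha}{1-|\beta|^2},\qquad|\mu_1|+|\mu_2|=\frac{|\alpha|}{1-|\beta|}\le k.$$

2) Let $U$ consist of $0$ and the homeomorphic solutions that vanish at $0$. Let $u,u'\in U$ be non-zero. If $u-u'$ takes a value $c$ twice, then $u=u'+c$ by Theorem 2.2, and so $u=u'$. Otherwise $u-u'$ is an injective solution, hence a quasiconformal homeomorphism of $\mathbb C$.

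So $U$ is a real vector space. Evaluation at $1$ shows that it has dimension 2. For $u\in U$, the map $u(t)+u(-t)$ belongs to $U$ and is not injective. Hence $u$ is odd.

3) Let $u\in U\setminus\{0\}$. The form $u\,dm+\bar u\,dh$ on $\mathbb C^*$ is closed and has locally bounded coefficients. It changes sign under $t\mapsto-t$, so its period around $0$ vanishes. It therefore has a unique odd, locally Lipschitz primitive $\psi$.

Put $v=mu+h\bar u-\psi$. Then $v$ is odd and continuous, depends linearly on $u$, and satisfies $dv=A(t)\,du$. By the chain rule, $f=v\circ u^{-1}$ lies in $W^{1,2}_{\rm loc}(\mathbb C^*)$ and has derivative $A\circ u^{-1}$. This derivative is continuous, so $f$ is $C^1$. This is (L2).

4) The map $f$ is a quasiregular local diffeomorphism. Since $u$ is quasiconformal, $Df$ and $f$ are bounded by powers of $|z|$ near $0$ and $\infty$.

Write $f=R\circ\phi$, where $\phi$ is a quasiconformal map of $\mathbb C$ fixing $0$ and $R$ is holomorphic on $\mathbb C^*$. The growth bound makes $R$ a Laurent polynomial, and $R'$ has no zero in $\mathbb C^*$. So $R(\zeta)=a\zeta^d+c$ with $d\neq0$.

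By Lemma 2.3, $f_z$ has winding number $d-1$ around $0$. As $f_z(u(t))=t^{-2}$, we get $d=-1$. Oddness gives $c=0$, and (L1) follows. ∎

Parts 1 and 2 of Theorem 1.1 are now proved. If $H$ is linear, then $\mathbb A(H)$ is the complex affine plane, and uniqueness shows that $\mathbb M(H)$ is classical. Otherwise $\mathbb M(H)$ has a non-Desarguesian derived plane and is not classical. This proves Theorem 1.1. Uniqueness also has the following consequence.

**Corollary 3.7.** *Every affine map of $\mathbb R^4$ whose linear part preserves the spread and the pair $\{X,Y\}$ extends to an automorphism of $\mathbb M(H)$.*

## 4 Proof of Theorem 1.2

Let $G$ be the identity component of the group of pairs $(P,Q)\in{\rm GL}(X)\times{\rm GL}(Y)$ with $Q\mathcal AP^{-1}=\mathcal A$. Lemma 4.1 determines when $G$ is 3-dimensional. Many of the resulting spread functions have no Lipschitz constant below 1. Lemmas 4.2 and 4.3 show that all of them nevertheless have linear systems.

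**Lemma 4.1.** *Let $H$ be non-linear. Then $\dim G\le3$, with equality if and only if $H$ is equivalent to one of the functions in Theorem 1.2. Those functions are non-linear spread functions, real-analytic on $\mathbb C^*$ and pairwise inequivalent.*

*Proof.* 1) The subgroup $G_1$ defined by $\det P=\det Q=1$ is compact. Indeed, it preserves $\det A_m$, which tends to infinity with $m$. So its orbits in $\mathcal A$ are bounded.

If $(P_j,Q_j)\in G_1$ were unbounded, then $\|Q_j\|\,\|P_j^{-1}\|\to\infty$. For suitable unit vectors $x_j,y_j$ and all $A\in\mathcal A$ we have
$$\|Q_j\|\,\|P_j^{-1}\|\,|\langle y_j,Ax_j\rangle|\le\|Q_jAP_j^{-1}\|.$$
Limit vectors $x,y$ would then satisfy $\langle y,\mathcal Ax\rangle=0$. This contradicts $\mathcal Ax=\mathbb C$.

2) After a change of coordinates, the identity component of $G_1$ consists of pairs $(e^{i\theta_1},e^{i\theta_2})$. Such a pair multiplies $m$ by $e^{i(\theta_2-\theta_1)}$ and $H(m)$ by $e^{i(\theta_2+\theta_1)}$. As $H\ne0$, the circle $\theta_1=\theta_2$ is not contained in $G_1$. So $\dim G_1\le1$ and $\dim G\le3$.

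Assume equality. The identity component of $G_1$ is then a circle
$$S=\{(e^{i(n-1)\varphi/2},e^{i(n+1)\varphi/2})\},$$
and $H(e^{i\varphi}m)=e^{in\varphi}H(m)$. In particular $n\in\mathbb Z$. The connected group $G$ centralises its normal subgroup $S$. It contains a one-parameter group $(P_\sigma,Q_\sigma)$ with $\det Q_\sigma/\det P_\sigma=e^{2\sigma}$.

3) Let $n\ne\pm1$. Then $P_\sigma$ and $Q_\sigma$ are complex scalars. Multiplying by elements of $S$, we may assume $Q_\sigma=e^\sigma P_\sigma$. It follows that $H(e^\sigma m)=e^{(1+i\tau)\sigma}H(m)$ for some real $\tau$. After a common rotation of $z$ and $w$,
$$H(m)=k|m|^{1+i\tau}(m/|m|)^n,\qquad0<k<1.$$
In polar frames the derivative of $H$ is $k\begin{pmatrix}1&0\\\tau&n\end{pmatrix}$. Its norm is at most 1 exactly when $k^2\tau^2\le(1-k^2)(1-k^2n^2)$.

Conjugating both coordinates replaces $\tau$ by $-\tau$. The interchange replaces $(n,\tau)$ by $(-n,-\tau)$. This leads to Case 2 of the theorem.

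4) Let $n=\pm1$. By the interchange we may take $n=1$, so that $Q_\sigma$ is a complex scalar. Change the coordinate on $X$ so that $I\in\mathcal A$.

The orbit of $I$ under $S$ and the one-parameter group is $\{e^{i\varphi}\exp(\sigma B)\}$ for some $B$ of trace 2. The determinant takes all positive values on this orbit. So the orbit meets, and hence contains, every circle $|m|={\rm const}>0$. It is therefore all of $\mathcal A\setminus\{0\}$.

After a common rotation and possibly a conjugation, $Bz=(1+i\tau)z+\nu\bar z$ with $\nu,\tau\ge0$. Non-linearity gives $\nu\ne0$. Tangent vectors of $\mathcal A$ have non-negative determinant. Applied to $B-i\tau$, this gives $\nu\le1$. If $(\nu,\tau)=(1,0)$, then $\exp(\sigma B)-I$ is singular, which is impossible. This leads to Case 3.

5) We check the converse. A function as in Case 2 is non-linear, 1-Lipschitz and analytic on $\mathbb C^*$. If it preserved the distance of two points, it would be an affine isometry on the segment between them. By analyticity it would be so on an unbounded ray, contradicting $|H(m)|=k|m|$. So (1) holds. The group $G$ contains $S$, the real homotheties and the pairs $e^{i\tau\sigma/2}(1,e^\sigma)$.

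In Case 3 the eigenvalues $1\pm\sqrt{\nu^2-\tau^2}$ of $B$ have positive real part, and $\langle By,y\rangle\ge0$. For $y\ne0$, the analytic function $|\exp(\sigma B)y|^2$ therefore increases strictly from $0$ to $\infty$. So the maps $e^{i\varphi}\exp(\sigma B)$, together with $0$, form the spread set of a compact spread.

This set is not linear, because $I$, $iI$ and $B$ are linearly independent. Its non-zero tangent vectors have non-negative determinant, hence non-zero complex-linear part. So $H$ is analytic on $\mathbb C^*$. The group $G$ consists of the pairs $(r\exp(-\sigma B),re^{i\varphi})$ with $r>0$.

6) An equivalence carries $S$ to $S$. In Case 2, $S$ acts non-trivially on both axes. So, up to the interchange, an equivalence is complex linear on both axes or antilinear on both. It therefore preserves $k$, $|n|$ and $|\tau|$.

In Case 3, $S$ acts trivially on $X$. This separates the two families and excludes the interchange. After composition with an element of $G$, an equivalence fixes $I\in\mathcal A$. It then has the form $(Q,Q)$ with $Q$ complex linear or antilinear. It respects the subgroups $\{(\exp(-\sigma B),1)\}$, so it conjugates one matrix $B$ to the other. Hence it preserves $\nu$ and $|\tau|$. ∎

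**Lemma 4.2.** *Let $H$ be a spread function that is real-analytic on $\mathbb C^*$. Let $V$ be a 2-dimensional space of odd real-analytic solutions $(u,v)$ of $dv=A(t)\,du$ on $\mathbb C^*$. Suppose that each non-zero element has the following properties.*

* *The maps $u$ and $v$ have no zeros, and have winding number $\pm1$ along $|t|=1$.*
* *$(u,v)\to(0,\infty)$ as $t\to0$, and $(u,v)\to(\infty,0)$ as $t\to\infty$.*

*Then $V$ is a linear system.*

*Proof.* 1) Equation (3) holds with $|\alpha|+|\beta|\le1$. It gives $|u_{\bar t}|\le|u_t|$ wherever $|\beta|<1$. This set is dense, since $H$ is not an isometry on any open set. So $u$ has non-negative Jacobian, and then so has $v$.

Both maps are proper self-maps of $\mathbb C^*$ of degree $\pm1$. So their degree is 1, and their Jacobians do not vanish identically.

2) A fibre of $u$ is a compact real-analytic set of dimension at most 1. Such a set has an even number of half-branches at each point. So an infinite fibre contains a Jordan curve.

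This curve cannot surround $0$, because $u$ would have non-zero winding number along it. If it bounds a disc in $\mathbb C^*$, then the Jacobian of $u$ has integral zero over that disc. It then vanishes identically by analyticity, contrary to part 1).

So the fibres are finite. Each of their points has positive local degree, and these degrees add up to 1. Hence $u$ is a homeomorphism. The same argument applies to $v$, which proves (L1).

3) Put $f=v\circ u^{-1}$. By Sard's theorem, almost every real line of a given direction in $\mathbb C$ has a smooth preimage under $u$. For a segment $[z,z']\subset\mathbb C^*$ on such a line, integrating $dv=A\,du$ over its preimage gives
$$f(z')-f(z)=\int_0^1A\big(u^{-1}(z+s(z'-z))\big)(z'-z)\,ds.$$
By continuity this holds for all segments in $\mathbb C^*$. This proves (L2). ∎

**Lemma 4.3.** *Each spread function in Theorem 1.2 has a linear system.*

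*Proof.* We use coordinates $\sigma\in\mathbb R$ and $\varphi\in\mathbb R/4\pi\mathbb Z$ on the double cover. In the first family $m=e^{\sigma+i\varphi}$, and in the second $A=e^{i\varphi}\exp(\sigma B)$. The map $t\mapsto-t$ adds $2\pi$ to $\varphi$, and $t\to0$ means $\sigma\to+\infty$. We verify the hypotheses of Lemma 4.2. Oddness will be visible from the formulas.

*Case 1: the first family, $n=0$.* Let $q(\sigma)$ run through the 2-dimensional solution space of
$$q'=-\tfrac12(1+i\tau)(q-k\bar q).$$
Put
$$u=e^{i(\tau\sigma-\varphi)/2}q,\qquad v=-e^{\sigma+i(\tau\sigma+\varphi)/2}(q-k\bar q).$$
Differentiation gives $dv=m\,du+ke^{(1+i\tau)\sigma}d\bar u$.

The real linear map defining the equation for $q$ has trace $-1$ and determinant $(1+\tau^2)(1-k^2)/4>0$. So its eigenvalues have real parts in $(-1,0)$. This gives the required limits, and the winding numbers are clear.

*Case 2: the first family, $n\ge2$.* Put $\chi=e^{i(\tau\sigma+(n-1)\varphi)}$, so that $H(m)=km\chi$. For $a\in\mathbb C$ let $F=ae^{\lambda\sigma-i\varphi/2}$ and
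$$u=F+\chi\,\overline{\rho F},\qquad v=m\,\big(c_1F+\chi\,\overline{c_2F}\big),$$
with constants $\lambda,\rho,c_1,c_2$ to be chosen. Write $x=(2n-1)\rho$.

Compare the coefficients of $F$ and $\chi\bar F$ in $dv=m\,du+km\chi\,d\bar u$. The $d\varphi$-parts give
$$c_1=-(1+kx),\qquad c_2=\frac{x+k}{2n+1}.$$
The $d\sigma$-parts then give
$$2\lambda(1+nk\rho)=-1-k\rho(2n-1-i\tau),\qquad 2\lambda(\rho+nk)=\rho(2n-1+2i\tau)+k(1-i\tau). \tag{4}$$
With $\omega=n+1+i\tau$, eliminating $\lambda$ yields
$$k\omega x^2+2\big(n+i\tau+nk^2(n-i\tau)\big)x+(2n-1)k\bar\omega=0. \tag{5}$$

Suppose that a root has $|x|=1$. Dividing by $x$ and taking real parts gives $1+nk^2\le k|\omega|$. On the other hand,
$$(1+nk^2)^2-k^2|\omega|^2=(1-k^2)(1-k^2n^2)-k^2\tau^2,$$
and this is positive when $k$ is replaced by any smaller non-negative number. So no root crosses the unit circle as the parameter increases from $0$ towards $k$. At $0$ there is the root $x=0$. Hence (5) has a root with $|x|\le1$, and we choose it.

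Since $nk\le1$, we have $|nk\rho|\le1/(2n-1)<1$. So the first equation in (4) defines $\lambda$, and the second then holds by (5).

We have $|\rho|<1$. Also $|c_2|<|c_1|$, because $|x+k|\le|1+kx|$. So $u$ and $v$ wind like $F$ and $mF$, and their moduli are comparable to $|F|$ and $|mF|$.

Finally, $k^2\tau^2\le1-k^2n^2$ gives $k|n-1-i\tau|<1$. Therefore
$$|2\lambda+1|=\frac{k|\rho|\,|n-1-i\tau|}{|1+nk\rho|}<\frac1{2n-2}.$$
Thus $-1<\operatorname{Re}\lambda<0$, which gives the required limits.

*Case 3: the second family.* With $F=ae^{\lambda\sigma-i\varphi/2}$ as before, put
$$y=F+\overline{\rho F},\qquad u=\exp(-\sigma B)\,y,\qquad v=e^{i\varphi}\big(-F+\tfrac13\overline{\rho F}\big).$$
We need $dv=e^{i\varphi}(dy-By\,d\sigma)$. The $d\varphi$-parts agree. The $d\sigma$-parts agree if
$$2\lambda=1+i\tau+\nu\rho,\qquad\tfrac23\lambda\rho=(1-i\tau)\rho+\nu. \tag{6}$$
Eliminating $\lambda$ gives $\nu\rho^2+(4i\tau-2)\rho-3\nu=0$.

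A root with $|\rho|=1$ satisfies $\nu(\rho-3\bar\rho)=2-4i\tau$. For $0\le\nu\le1$ this forces $(\nu,\tau)=(1,0)$. Increasing the parameter from $0$ to $\nu$, we therefore obtain a root with $|\rho|<1$.

For this root $0<\operatorname{Re}\lambda<1$. The winding numbers are $\pm1$, and $|y|$ and $|v|$ are comparable to $e^{\sigma\operatorname{Re}\lambda}$. So $v$ has the required limits.

The same holds for $u$ once $\operatorname{Re}\lambda$ is smaller than the real parts of the eigenvalues of $B$. Non-real eigenvalues have real part 1. For a real eigenvalue $\eta>0$, a left eigenvector gives $\xi\in\mathbb C^*$ with $(1+i\tau)\xi+\nu\bar\xi=\eta\xi$. Multiply the two equations in (6) by $\xi$ and $\bar\xi$ and add them. This gives
$$2\lambda\big(\xi+\tfrac13\rho\bar\xi\big)=\eta(\xi+\rho\bar\xi).$$
For $|x|<1$ we have $2|1+x|<|3+x|$. With $x=\rho\bar\xi/\xi$ we conclude that $|\lambda|<\frac34\eta$. ∎

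We can now finish the proof. Let $\mathbb M$ be non-classical of group dimension at least 7. By Theorem 2.1 its group dimension is 7, and the identity component fixes a point whose derived plane is some $\mathbb A(H)$. By Theorem 1.1, $\mathbb M\cong\mathbb M(H)$ and $H$ is non-linear. The identity component embeds in $\mathbb R^4\rtimes G$, so $\dim G\ge3$. By Lemma 4.1, $H$ is equivalent to a function in Case 2 or Case 3.

Conversely, each of these functions gives a plane $\mathbb M(H)$, by Lemmas 4.3 and 3.5. This plane is non-classical, and it admits the 7-dimensional group $\mathbb R^4\rtimes G$ by Corollary 3.7. By Theorem 2.1, that group is the identity component of the full automorphism group.

Its only fixed point is $p_\infty$. An isomorphism between two of the planes therefore preserves $p_\infty$ and induces an equivalence of their spread functions. By Lemma 4.1 the parameters agree. This proves Theorem 1.2. The same reasoning describes the groups of all our planes.

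**Corollary 4.4.** *Let $H$ be non-linear, and suppose that $\mathbb M(H)$ exists. Then the automorphisms of $\mathbb M(H)$ are exactly the maps in Corollary 3.7. Two such planes are isomorphic if and only if their spread functions are equivalent.*

*Proof.* It suffices to show that the identity component fixes $p_\infty$, since it can have no other fixed point. In group dimension 7 this follows from Theorem 2.1.

Otherwise the group dimension is at most 6. The stabiliser of $p_\infty$ contains the translations and the real homotheties, so the orbit of $p_\infty$ has dimension at most 1. Every other point has an orbit of dimension at least 2 under the translations. So $p_\infty$ is fixed. ∎

**Remark 4.5.** Group dimension 6 also occurs. The function $H(m)=\frac12\min(|m|,1)$ admits a circle $S$, and its spread set is not analytic on $\mathbb C^*$, so $\dim G=2$ by Lemma 4.1. We do not decide whether $\mathbb M(H)$ exists for every spread function, and we do not classify the planes of group dimension at most 6.

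## References

[1] R. Artzy and H. Groh. Laguerre and Minkowski planes produced by dilatations. *J. Geom.* 26 (1986), 1–20.

[2] K. Astala, T. Iwaniec and G. Martin. *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane.* Princeton University Press, 2009.

[3] K. Astala, A. Clop, D. Faraco and J. Jääskeläinen. Manifolds of quasiconformal mappings and the nonlinear Beltrami equation. arXiv:1412.4046.

[4] D. Betten. 4-dimensionale Translationsebenen. *Math. Z.* 128 (1972), 129–151.

[5] T. Buchanan. Ovale und Kegelschnitte in der komplexen projektiven Ebene. *Math.-Phys. Semesterber.* 26 (1979), 244–260.

[6] T. Buchanan, H. Hähl and R. Löwen. Topologische Ovale. *Geom. Dedicata* 9 (1980), 401–424.

[7] B. Creutz, D. Ho and G. F. Steinke. On automorphism groups of toroidal circle planes. arXiv:1710.03860.

[8] B. Creutz, D. Ho and G. F. Steinke. Three-dimensional connected groups of automorphisms of toroidal circle planes. arXiv:1808.03073.

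[9] H. Gluck and F. Warner. Great circle fibrations of the three-sphere. *Duke Math. J.* 50 (1983), 107–132.

[10] M. Gromov. Pseudo holomorphic curves in symplectic manifolds. *Invent. Math.* 82 (1985), 307–347.

[11] D. Ho. A family of flat Minkowski planes over convex functions. arXiv:2109.07772.

[12] B. McKay. Smooth projective planes. *Geom. Dedicata* 116 (2005), 157–202.

[13] H. Salzmann, D. Betten, T. Grundhöfer, H. Hähl, R. Löwen and M. Stroppel. *Compact Projective Planes.* De Gruyter, 1995.

[14] A. Schenkel. *Topologische Minkowski-Ebenen.* Dissertation, Erlangen-Nürnberg, 1980.

[15] G. F. Steinke. 4-dimensional Minkowski planes with large automorphism group. *Forum Math.* 4 (1992), 593–606.

[16] G. F. Steinke. On 4-dimensional Minkowski planes with 7-dimensional automorphism groups. Sequel to [15]. (This title and the two statements in Theorem 2.1 are quoted from memory.)

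[17] G. F. Steinke. Topological circle geometries. In *Handbook of Incidence Geometry*, ed. F. Buekenhout, Elsevier, 1995.
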